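\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\BB}{\mathbf B}
\newcommand{\KK}{\mathbf K}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\Tt}{\tilde T}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf Algebraic Bethe ansatz without nesting for the gl(1$|$2)
generalized model and the gl(1$|n$) chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The nested algebraic Bethe ansatz gives transfer matrix eigenvectors as
sums of exponentially many terms. We show that for the gl(1$|$2)
generalized model these sums collapse to a single product of operators
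acting on the pseudo vacuum. The three parameters of the model are
arbitrary, one element of the monodromy matrix has to be invertible, and
the grading is $(+,-,-)$ or $(-,-,+)$. The special case of the
supersymmetric $t$-$J$ model proves a conjecture of Gromov and
Levkovich-Maslyuk. For the twisted fundamental gl(1$|n$) chain, with any
$n$ and any inhomogeneities, we construct a single explicit creation
operator. Its products at the momentum carrying Bethe roots are the nested
Bethe vectors, and it obeys the exchange relation of the gl(1$|$1) model.
\\[1ex]
{\it PACS: 05.50.+q, 71.10.Fd, 02.30.Ik}
\end{abstract}

\section{Introduction}

This article takes up the algebraic Bethe ansatz for the gl(1$|$2)
generalized model, constructed by G\"ohmann \cite{G} and by G\"ohmann and
Seel \cite{GS}. Their solution applies to every representation of the
graded Yang-Baxter algebra with a highest vector. An eigenvector with $N$
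first level roots is a sum of $2^N$ products of monodromy matrix elements,
whose coefficients come from a second Bethe ansatz on an auxiliary chain.
We shall remove both the sum and the auxiliary chain from the eigenvectors.

The nested construction goes back to Kulish and Reshetikhin \cite{KR,K}. It
has since been carried out for gl($m|n$) \cite{BR} and for the higher
transfer matrices \cite{Lu}. Explicit Bethe vectors and their scalar
products are known as sums over partitions of the roots \cite{PRS,HLPRS}.

For models without grading more is known. Gromov, Levkovich-Maslyuk and
Sizov \cite{GLS} proposed that the eigenvectors of the fundamental gl($n$)
chain are generated by a single operator, the one that enters Sklyanin's
separation of variables \cite{S}. This was proved by Liashyk and Slavnov
for gl(3) \cite{LS} and by Ryan and Volin for gl($n$) \cite{RV}. See
\cite{RV2,ABG} for further developments.

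The work closest to ours is that of Gromov and Levkovich-Maslyuk \cite{GL}.
They found a candidate for such an operator for the fundamental gl(1$|$2)
chain. They conjectured that it generates the eigenvectors, proved this for
one excitation and tested it numerically on chains of up to five sites.
Their operator contains the inverse of a monodromy matrix element. It is
also nilpotent, so the proof of \cite{RV}, which diagonalizes the creation
operator, does not carry over. To our knowledge the conjecture has remained
open,\footnote{A note added in \cite{GL} mentions related work in progress.
We know of no published account of it.} and no analogous operator was known
for superalgebras of higher rank. Separated bases for generic inhomogeneous
gl($m|n$) chains were built in \cite{MNV}, following \cite{MN}. In such a
basis one may define a creation operator by prescribing its eigenvalues,
but this does not express it through the $L$-matrices.

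We obtain two results. First, the operator of \cite{GL} factorizes the
Bethe vectors of the gl(1$|$2) generalized model with arbitrary parameters.
The conjecture is a special case. Second, we construct a single creation
operator for the fundamental gl(1$|n$) chain for every $n$.

The plan is as follows. Section 2 fixes the model and recalls the first
level of the nested Bethe ansatz. In section 3 we introduce a relaxed form
of the Bethe ansatz equations, on which both proofs rest. The results are
stated in section 4 and illustrated in section 5. Section 6 lists what
remains open. The proofs are given in appendices A and B.

\section{The gl(1$|n$) generalized model}

Let $n\ge2$. We label rows and columns by $0,\dots,n$ and take the grading
$p(0)=0$, $p(1)=\dots=p(n)=1$. The elements $T_{ij}(\la)$ of the monodromy
matrix have parity $p(i)+p(j)$ and satisfy the graded Yang-Baxter algebra
\begin{multline}\label{yba}
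(\la-\mu)\,[T_{ij}(\la),T_{kl}(\mu)]_\pm\\
=(-1)^{p(i)p(j)+p(i)p(k)+p(j)p(k)}
\bigl(T_{kj}(\mu)T_{il}(\la)-T_{kj}(\la)T_{il}(\mu)\bigr),
\end{multline}
where $[\cdot,\cdot]_\pm$ is the superbracket. For $n=2$ this is the
algebra of \cite{GS} with grading $(+,-,-)$, coupling $\mathrm ic=1$ and all
indices lowered by one. We write
\[
f(\la)=1+1/\la ,
\]
which is $1/a(\la)$ in \cite{GS}. The transfer matrix is
$t(\la)=\sum_i(-1)^{p(i)}T_{ii}(\la)$.

The generalized model consists of all representations $\CH$ of (\ref{yba})
with a highest vector $\Omega$:
\[
T_{ii}(\la)\Omega=a_i(\la)\Omega,\qquad T_{ij}(\la)\Omega=0\quad(i>j).
\]
The functions $a_i$ are its parameters. Let $U=\mathbb C^n$, with basis
$e_1,\dots,e_n$. We use the blocks $A=T_{00}$, $B=(T_{01},\dots,T_{0n})$
and $D=(T_{ab})_{a,b=1}^n$. By $\CH_0\subset\CH$ we denote a subspace which
is invariant under the entries of $D(\la)$ and on which $A(\la)$ acts as
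the scalar $a_0(\la)$. The vacuum subspace of \cite{KR,G} has these
properties and contains $\Omega$.

A single subscript on a block labels a copy of $U$ in an ordinary tensor
product. Let $P_{jk}$ interchange two copies and put
\[
r_{jk}(\la)=\frac{\la+P_{jk}}{\la+1}.
\]
This matrix solves the Yang-Baxter equation, fixes every vector
$v\otimes v$, and is unitary, $r(\la)r(-\la)=1$. The algebra (\ref{yba})
contains the relations
\begin{align}
A(\la)B_1(\mu)&=f(\mu-\la)B_1(\mu)A(\la)-\frac{B_1(\la)A(\mu)}{\mu-\la},
\label{ab}\\
D_0(\la)B_1(\mu)&=f(\mu-\la)B_1(\mu)D_0(\la)r_{01}(\mu-\la)
-\frac{B_1(\la)D_0(\mu)P_{01}}{\mu-\la},\label{db}\\
B_1(\la)B_2(\mu)&=\frac{\mu-\la+1}{\la-\mu+1}\,
B_2(\mu)B_1(\la)r_{12}(\mu-\la).\label{bb}
\end{align}

We call $\la_1,\dots,\la_N$ \emph{non-resonant} if
$\la_j-\la_k\ne0,\pm1$ for $j\ne k$. For such numbers define
\begin{align*}
\BB&=B_1(\la_1)\cdots B_N(\la_N),\\
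\Tt_0(\la)&=D_0(\la)\,r_{0N}(\la_N-\la)\cdots r_{01}(\la_1-\la),\\
S_j&=r_{1j}(\la_j-\la_1)\cdots r_{j-1,j}(\la_j-\la_{j-1}).
\end{align*}
The row vector $\BB$ maps $U^{\otimes N}\otimes\CH_0$ into $\CH$. The
entries $\Tt_{ab}$ of the auxiliary monodromy matrix satisfy the same
relations as those of $D$. Hence the operators $\tau(\la)=\tr\Tt(\la)$
commute. We put $\tau_j=\tau(\la_j)$. A superscript $[j]$ on $\BB$ or $\Tt$
means that the factor belonging to $\la_j$ is omitted. The Yang-Baxter
equation gives
\begin{equation}\label{inter}
S_j\Tt_0(\la)=\Tt_0^{[j]}(\la)\,r_{0j}(\la_j-\la)\,S_j .
\end{equation}
Since $r(0)=P$, it follows that
\begin{equation}\label{tauj}
S_j\tau_j=\Tt_j^{[j]}(\la_j)S_j,\qquad
S_j\Tt_0(\la_j)=P_{0j}S_j\tau_j .
\end{equation}

We shall use the standard formulae of the first level Bethe ansatz,
\begin{align}
A(\la)\BB&=q(\la)\BB A(\la)
-\sum_{j=1}^Nq_j(\la)B_j(\la)\BB^{[j]}S_jA(\la_j),\label{abn}\\
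D_0(\la)\BB&=q(\la)\BB\Tt_0(\la)
-\sum_{j=1}^Nq_j(\la)B_j(\la)\BB^{[j]}S_j\Tt_0(\la_j),\label{dbn}
\end{align}
where
\[
q(\la)=\prod_{k}f(\la_k-\la),\qquad
q_j(\la)=\frac{\prod_{k\ne j}f(\la_k-\la_j)}{\la_j-\la}
\prod_{k<j}\frac{\la_j-\la_k+1}{\la_k-\la_j+1}.
\]
They follow from (\ref{ab})--(\ref{bb}) by an induction over $N$ in which
the value of $n$ plays no role (see \cite{G} for $n=2$, and
\cite{K,BR}). For $F\in U^{\otimes N}\otimes\CH_0$ they give
\begin{multline}\label{tb}
t(\la)\BB F=q(\la)\BB\bigl(a_0(\la)-\tau(\la)\bigr)F\\
-\sum_{j=1}^Nq_j(\la)B_j(\la)\BB^{[j]}S_j\bigl(a_0(\la_j)-\tau_j\bigr)F .
\end{multline}

\section{Relaxation of the Bethe ansatz equations}

Put $\alpha_j=a_0(\la_j)$. We say that $F$ is \emph{on shell} if
\[
\tau(\la)F=\tilde\Lambda(\la)F\quad\text{and}\quad
\tilde\Lambda(\la_j)=\alpha_j,\quad j=1,\dots,N.
\]
By (\ref{tb}) the nested Bethe vector $\BB F$ then satisfies
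\begin{equation}\label{eig}
t(\la)\BB F=q(\la)\bigl(a_0(\la)-\tilde\Lambda(\la)\bigr)\BB F .
\end{equation}

This condition is too rigid for our purposes, since it is lost when a root
is removed or a parameter is varied. We therefore impose it only modulo
$e_n$. For a covector $s$ on $U$ let $s^{(j)}$ denote contraction with the
$j$th tensor factor. We call $F$ \emph{admissible} if
\begin{equation}\label{adm}
s^{(j)}S_j(\tau_j-\alpha_j)F=0
\quad\text{for all $j$ and all $s$ with $s(e_n)=0$.}
\end{equation}
On-shell vectors are admissible. For admissible $F$ every unwanted term in
(\ref{tb}) begins with $T_{0n}(\la)$. We write $F^{1\dots1}\in\CH_0$ for
the component of $F$ along $e_1^{\otimes N}$.

\section{The algebraic Bethe ansatz solution}

\subsection*{The gl(1$|$2) generalized model}

Let $n=2$. The Bethe vectors of \cite{G,GS} are
\begin{equation}\label{nested}
\Phi=\BB F,\qquad
F=\Tt_{12}(\mu_1)\cdots\Tt_{12}(\mu_M)\,e_1^{\otimes N}\otimes\Omega .
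\end{equation}
We take $\la_j-\mu_k\ne0,-1$. It is shown there that
$t(\la)\Phi=\Lambda(\la)\Phi$, with
\begin{equation}\label{lam}
\Lambda(\la)=q(\la)\Bigl(a_0(\la)-a_1(\la)\prod_kf(\la-\mu_k)\Bigr)
-a_2(\la)\prod_kf(\mu_k-\la),
\end{equation}
if both sets of roots are non-resonant and satisfy
\begin{align}
a_0(\la_j)&=a_1(\la_j)\prod_kf(\la_j-\mu_k),\label{be1}\\
a_2(\mu_k)&=a_1(\mu_k)\prod_{l\ne k}\frac{f(\mu_k-\mu_l)}{f(\mu_l-\mu_k)}
\prod_jf(\la_j-\mu_k).\label{be2}
\end{align}
Define
\begin{equation}\label{x2}
X(\la)=T_{01}(\la)+T_{02}(\la)\,T_{12}(\la)^{-1}
\bigl(T_{00}(\la)-T_{11}(\la)\bigr).
\end{equation}
We show in section 5 that this is the operator of \cite{GL} in simplified
form.

\begin{theorem}\label{th1}
Let $\la_1,\dots,\la_N$ be non-resonant, and let $T_{12}(\la_j)$ and
$T_{12}(\la_j-1)$ be invertible for all $j$.
\begin{enumerate}
\item[(a)] Every admissible $F\in U^{\otimes N}\otimes\CH_0$ satisfies
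$\BB F=X(\la_1)\cdots X(\la_N)F^{1\dots1}$.
\item[(b)] If (\ref{be1}) holds, the Bethe vector (\ref{nested}) is
\begin{equation}\label{main1}
\Phi=\frac{X(\la_1)\cdots X(\la_N)\,
T_{12}(\mu_1)\cdots T_{12}(\mu_M)\,\Omega}{\prod_{j,k}f(\la_j-\mu_k)} .
\end{equation}
\end{enumerate}
If $\CH$ is finite dimensional and $T(\la)$ is meromorphic, invertibility
at the $\la_j$ suffices.
\end{theorem}

Only the first set of Bethe ansatz equations is needed for (\ref{main1}).
The same phenomenon was found for gl(3) in \cite{LS}. We do not assume
$a_1=a_2$ or $T_{12}(\la)\Omega=0$.

A second grading is reached by the reflection of the monodromy matrix used
in \cite{PRS}. Let $T$ satisfy (\ref{yba}) with $p(0)=p(1)=1$, $p(2)=0$,
and put $T'_{ij}(\la)=\pm T_{2-j,2-i}(-\la)$, with the minus sign for
$T'_{10}$ and $T'_{20}$ only. Substitution shows that $T'$ satisfies
(\ref{yba}) with grading $(+,-,-)$. It has the same highest vector,
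parameters $a_{2-i}(-\la)$ and transfer matrix $t(-\la)$. We apply theorem
\ref{th1} to $T'$, with first level roots $-\mu_k$ and second level roots
$-\la_j$.

\begin{corollary}
For the grading $(-,-,+)$ let
$Y=T_{12}+T_{02}T_{01}^{-1}(T_{22}-T_{11})$. Let $T_{01}(\mu_k)$ and
$T_{01}(\mu_k-1)$ be invertible. Suppose that both sets of roots are
non-resonant, that $\la_j-\mu_k\ne0,-1$, and that
\begin{align*}
a_0(\la_j)&=a_1(\la_j)\prod_{l\ne j}\frac{f(\la_l-\la_j)}{f(\la_j-\la_l)}
\prod_kf(\la_j-\mu_k),\\
a_2(\mu_k)&=a_1(\mu_k)\prod_jf(\la_j-\mu_k).
\end{align*}
Then $Y(\mu_1)\cdots Y(\mu_M)T_{01}(\la_1)\cdots T_{01}(\la_N)\Omega$ is a
non-zero multiple of the nested Bethe vector of $T'$. It solves the
eigenvalue problem of $t(\la)$ with eigenvalue
\[
-a_0(\la)\prod_jf(\la-\la_j)
+\Bigl(a_2(\la)-a_1(\la)\prod_jf(\la_j-\la)\Bigr)\prod_kf(\la-\mu_k).
\]
\end{corollary}

The equations and the eigenvalue are those of \cite{GS} for this grading.

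\subsection*{The gl(1$|n$) chain}

Now let $n\ge2$ be arbitrary and $\CH=(\mathbb C^{1|n})^{\otimes L}$. The
operator $e^{(m)}_{ij}$ acts as $|i\rangle\langle j|$ on site $m$. It has
parity $p(i)+p(j)$, and operators on different sites super-commute. The
monodromy matrix is
\begin{gather}
T(\la)=\CL_1(\la)\cdots\CL_L(\la)\,\diag(1,K),\label{chain}\\
\CL_m(\la)=1+\frac{\Pi_m}{\la-\theta_m},\qquad
(\Pi_m)_{ij}=(-1)^{p(i)p(j)}e^{(m)}_{ji}.\notag
\end{gather}
The inhomogeneities $\theta_m$ are arbitrary. The twist $K$ is an
invertible matrix on $U$ with a cyclic vector, for instance one with
distinct eigenvalues. The $L$-matrix is invariant under a simultaneous
change of basis in $U$ and in the odd local states. We may therefore assume
\begin{equation}\label{comp}
Ke_a=e_{a-1},\qquad a=2,\dots,n.
\end{equation}
Such companion frames were used for gl($n$) in \cite{RV}. We take
$\Omega=|0\rangle^{\otimes L}$ and $\CH_0=\mathbb C\Omega$. On this space
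$D(\la)$ acts as $K$, and $a_0(\la)=\prod_mf(\la-\theta_m)$. We identify
$U^{\otimes N}\otimes\CH_0$ with $U^{\otimes N}$.

To define the creation operator we enlarge the auxiliary space to a space
of functions, as is done in oscillator constructions of $Q$-operators
\cite{FLMS}. Let $W$ consist of the expressions $G_0+x_0G_1$, where $G_0$
and $G_1$ are Laurent polynomials in $x_1,\dots,x_n$ and $x_0^2=0$. We
write $\partial_a=\partial/\partial x_a$ and $\partial_0(G_0+x_0G_1)=G_1$.
On the ordinary tensor product $W\otimes\CH$ put
\[
\hat\Pi_m=\sum_{i,j=0}^nx_i\partial_j\otimes(\Pi_m)_{ij},\qquad
\LL_m=1+\frac{\hat\Pi_m}{\la-\theta_m},\qquad
\TT(\la)=\LL_1\cdots\LL_L\hat K .
\]
Here $\hat K$ is the substitution $x_a\to\sum_bx_bK_{ba}$. On linear
functions $\TT(\la)$ is just $T(\la)$. Let $\Res$ extract the coefficient
of $x_0/(x_1\cdots x_n)$. Our operator is
\begin{equation}\label{xn}
X(\la)\psi=\Res\,\bigl(x_n^{-1}\,\TT(\la)\bigr)^n(x_n\otimes\psi),
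\qquad\psi\in\CH .
\end{equation}
After $k$ factors only $x_{n-k+1},\dots,x_n$ occur with negative powers.
Thus $\hat K$ is applied only to functions that are polynomial in $x_1$,
and we never leave $W$. Clearly $X(\la)\prod_m(\la-\theta_m)^n$ is a
polynomial in $\la$, the $\theta_m$ and the entries of $K$.

The motivation for (\ref{xn}) is that, for super-commuting $T_{ij}$, such a
residue is a Berezinian of the vectors $e_n,Te_n,\dots,T^ne_n$. Without
grading, their determinant is the classical form of Sklyanin's operator.
This remark is not used below.

\begin{theorem}\label{th2}
Consider the chain (\ref{chain}), (\ref{comp}). Let $\la_1,\dots,\la_N$ be
non-resonant and different from all $\theta_m$.
\begin{enumerate}
\item[(a)] There is a unique admissible $F$ with $F^{1\dots1}=1$. Every
admissible vector is a multiple of it.
\item[(b)] For this $F$,
\begin{equation}\label{main2}
X(\la_1)\cdots X(\la_N)\,\Omega=\BB F .
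\end{equation}
In particular, the nested Bethe vector of any non-zero on-shell vector is a
non-zero multiple of $X(\la_1)\cdots X(\la_N)\Omega$, and this product
satisfies (\ref{eig}).
\item[(c)] If $K$ has distinct eigenvalues, none equal to $1$, then for
generic $\theta_m$ the products (\ref{main2}) with $F$ on shell contain a
basis of $\CH$.
\item[(d)] The operator obeys the gl(1$|$1) exchange relation
\begin{equation}\label{xx}
(\la-\mu+1)X(\la)X(\mu)=(\mu-\la+1)X(\mu)X(\la).
\end{equation}
For $n=2$ it coincides with (\ref{x2}).
\end{enumerate}
\end{theorem}

\section{Examples}

We first explain how the invertibility required in theorem \ref{th1} can be
arranged. Let $\CH$ be finite dimensional, let $T(\la)$ be rational, and
let $G=1+\beta E_{12}$, where $E_{12}$ is a matrix unit in auxiliary space.
The representation $GTG^{-1}$ has the same highest vector, parameters and
transfer matrix as $T$. Its $(1,2)$ entry is
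\[
T_{12}+\beta(T_{22}-T_{11})-\beta^2T_{21}.
\]
Suppose that $T(\infty)=\diag(\kappa_0,\kappa_1,\kappa_2)$ with
$\kappa_1\ne\kappa_2$. For $\beta\ne0$ this entry is then invertible for
all but finitely many $\la$. This covers all twisted chains with finite
dimensional highest weight representations of gl(1$|$2) on the sites, among
them the supersymmetric $U$ model and the impurity models mentioned in
\cite{GS}.

Without a twist one may use $GT$ instead. It again has the same highest
vector and parameters. Its $(1,2)$ entry $T_{12}+\beta T_{22}$ is
invertible at $\la_j$ for small $\beta\ne0$ if $T_{22}(\la_j)$ is
invertible. The vector (\ref{nested}) built from $GT$ is a polynomial in
$\beta$. Hence so is the product (\ref{main1}), and its value at $\beta=0$
is the Bethe vector of $T$.

For $n=2$ the chain (\ref{chain}) is the twisted supersymmetric $t$-$J$
model. In our labelling the operator proposed for it in \cite{GL} is
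\[
B^g=T_{02}\,\Delta_0\,T_{12}^{-1}+T_{12}\,\Delta_1\,T_{12}^{-1},\qquad
\Delta_j=T_{0j}-T_{02}T_{12}^{-1}T_{1j},
\]
with all arguments equal and in a generic basis of $U$. By (\ref{yba}),
\[
(\la-\mu)[T_{12}(\mu),T_{kj}(\la)]
=T_{k2}(\la)T_{1j}(\mu)-T_{k2}(\mu)T_{1j}(\la).
\]
This derivation adds right multiples of column 2 to the columns of
$T(\la)$, and left multiples of row 1 to its rows. Both operations leave
the Schur complements $\Delta_j$ unchanged, so these commute with $T_{12}$.
Together with (\ref{nil}) below this shows that $B^g$ equals (\ref{x2}).

The operator (\ref{x2}) is unchanged under $e_1\to e_1+\beta e_2$ and is
rescaled when $e_1$ is rescaled. Whenever $K_{12}\ne0$ it is therefore a
constant multiple of the operator in the frame (\ref{comp}). Theorem
\ref{th2} thus proves the conjecture of \cite{GL} for all non-resonant
roots different from the $\theta_m$, and for all inhomogeneities including
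the homogeneous chain. It also proves the polynomiality and the exchange
factor observed there.

Finally we evaluate (\ref{xn}) for $n=3$ and $L=1$. With
$Ke_1=\sum_ac_ae_a$ and $\alpha=f(\la-\theta_1)$, the three steps give
\[
X(\la)|0\rangle=\frac{\alpha|1\rangle+\alpha(\alpha-c_1)|2\rangle
+c_3|3\rangle}{\la-\theta_1}.
\]
The numerator is $KF$ with
$F=e_1+(\alpha-c_1)e_2+(\alpha^2-c_1\alpha-c_2)e_3$. One has
$(K-\alpha)F=-\det(\alpha-K)\,e_3$. So $F$ is always admissible, and it is
on shell exactly when $\alpha$ is an eigenvalue of $K$.

\section{Conclusion}

We have reduced the Bethe vectors of the gl(1$|$2) generalized model to
single products, and we have obtained a Bethe ansatz with one creation
operator for all fundamental gl(1$|n$) chains with an invertible cyclic
twist.

Several cases are not covered. We have no product formula built on a
highest vector for the grading $(-,+,-)$. For $n\ge3$ we have not treated
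arbitrary highest weights. Resonant roots are excluded, and for special
inhomogeneities they are needed for the full spectrum (compare \cite{CLV}).
The existence of a single creation operator for gl($m|n$) with $m,n\ge2$
remains open. We hope that (\ref{main1}) and (\ref{main2}) will be useful
in the calculation of overlaps and form factors.

\appendix
\numberwithin{equation}{section}

\section{Derivation of the product formula for the generalized model}

Here $n=2$, and $s$ is the covector that picks the first component. It is
the only covector needed in (\ref{adm}).

At $\mu=\la-1$ the algebra (\ref{yba}) gives
\[
T_{02}(\la)T_{02}(\la-1)=0,\qquad
T_{12}(\la)T_{02}(\la-1)=T_{02}(\la)T_{12}(\la-1).
\]
Multiply the second relation from the left by
$T_{02}(\la)T_{12}(\la)^{-1}$ and from the right by $T_{12}(\la-1)^{-1}$.
By the first relation,
\begin{equation}\label{nil}
T_{02}(\la)\,T_{12}(\la)^{-1}\,T_{02}(\la)=0 .
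\end{equation}
This is the only use of $T_{12}(\la-1)^{-1}$. In the finite dimensional
meromorphic case (\ref{nil}) extends by continuity to every point where
$T_{12}(\la)$ is invertible.

\begin{proof}[Proof of theorem \ref{th1}(a)]
We remove one root at a time. Let
$G=e_1\otimes G^1+e_2\otimes G^2$ be admissible for the list
$\la_0,\la_1,\dots,\la_N$, the displayed factor being copy $0$ of $U$. The
symbols $\BB$, $\Tt$, $S_j$, $\tau_j$ refer to the shorter list
$\la_1,\dots,\la_N$. It suffices to show that $G^1$ is admissible for the
shorter list and that
\begin{equation}\label{step}
B_0(\la_0)\BB G=X(\la_0)\BB G^1 .
\end{equation}

For the longer list and $j\ge1$, the operator $S_j$ is replaced by
$r_{0j}(\la_j-\la_0)S_j$. The product $S_j\tau_j$ is unchanged, by
(\ref{tauj}) and unitarity. The admissibility of $G$ therefore reads
\begin{align}
s^{(0)}\bigl(\Tt_0(\la_0)-\alpha_0\bigr)G&=0,\label{adm0}\\
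s^{(j)}\bigl(S_j\tau_j-\alpha_j\,r_{0j}(\la_j-\la_0)S_j\bigr)G&=0,
\qquad j\ge1.\label{admj}
\end{align}
Apply $s^{(0)}$ to (\ref{admj}). Since
$s^{(0)}s^{(j)}r_{0j}=s^{(0)}s^{(j)}$, we find
\begin{equation}\label{desc}
s^{(j)}S_j(\tau_j-\alpha_j)G^1=0 .
\end{equation}
Thus $G^1$ is admissible.

Next consider the vector
\[
E=s^{(0)}\bigl(A(\la_0)-D_0(\la_0)\bigr)\BB G
=\bigl(T_{00}(\la_0)-T_{11}(\la_0)\bigr)\BB G^1-T_{12}(\la_0)\BB G^2 .
\]
We evaluate it with (\ref{abn}) and (\ref{dbn}). The wanted terms cancel by
(\ref{adm0}). By (\ref{tauj}) the remaining terms are
\[
E=-\sum_{j=1}^Nq_j(\la_0)B_j(\la_0)\BB^{[j]}Z_j,\qquad
Z_j=s^{(0)}\bigl(\alpha_jS_j-P_{0j}S_j\tau_j\bigr)G .
\]
Now $s^{(0)}s^{(j)}P_{0j}=s^{(0)}s^{(j)}$, so $s^{(j)}Z_j=0$ by
(\ref{desc}). Only the second component of $B_j(\la_0)$ contributes, and
hence $E\in T_{02}(\la_0)\CH$. By (\ref{nil}),
$T_{02}T_{12}^{-1}E=0$, that is
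\[
T_{02}\,\BB G^2=T_{02}T_{12}^{-1}(T_{00}-T_{11})\,\BB G^1 ,
\]
with all arguments equal to $\la_0$. Adding $T_{01}\BB G^1$ to both sides
gives (\ref{step}).
\end{proof}

\begin{proof}[Proof of theorem \ref{th1}(b)]
We show that the vector $F$ in (\ref{nested}) is admissible. By
(\ref{inter}), $S_jF$ is the same vector built with $\la_j$ in first place.
So it is enough to consider $j=1$. Write $C=\Tt^{[1]}$, and decompose an
arbitrary vector as $G=e_1\otimes G^1+e_2\otimes G^2$ with respect to the
first factor. From $\Tt_0(\mu)=C_0(\mu)r_{01}(\la_1-\mu)$ we get
\begin{align}
\bigl(\Tt_{12}(\mu)G\bigr)^1&=f(\la_1-\mu)^{-1}C_{12}(\mu)G^1,\label{first}\\
\bigl(\Tt_{12}(\mu)G\bigr)^2&=(\la_1-\mu+1)^{-1}C_{11}(\mu)G^1
+C_{12}(\mu)G^2.\notag
\end{align}
Put $\ell(G)=s^{(1)}\tau_1G=C_{11}(\la_1)G^1+C_{12}(\la_1)G^2$. By
(\ref{yba}) the operators $C_{12}$ commute among themselves, and
\[
C_{11}(\la)C_{12}(\mu)+\frac{C_{12}(\la)C_{11}(\mu)}{\la-\mu}
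=f(\la-\mu)C_{12}(\mu)C_{11}(\la).
\]
It follows that $\ell(\Tt_{12}(\mu)G)=C_{12}(\mu)\ell(G)$. For
$G=e_1^{\otimes N}\otimes\Omega$ we have $\ell(G)=a_1(\la_1)G^1$. Comparison
with (\ref{first}) gives
\[
\ell(F)=a_1(\la_1)\prod_kf(\la_1-\mu_k)\,F^1 .
\]
By (\ref{be1}) this equals $\alpha_1F^1$, so $F$ is admissible. Iterating
(\ref{first}) over all factors we obtain
\[
F^{1\dots1}=\prod_{j,k}f(\la_j-\mu_k)^{-1}\,
T_{12}(\mu_1)\cdots T_{12}(\mu_M)\Omega .
\]
Part (a) now gives (\ref{main1}).
\end{proof}

\section{Derivation of the product formula for the gl(1$|n$) chain}

We show that the two sides of (\ref{main2}) transform in the same way when
neighbouring sites are interchanged and when the first site is carried
around the chain. Relations of this kind are familiar from the quantum
Knizhnik-Zamolodchikov equations \cite{FR}. Here the second relation holds
only modulo $|n\rangle$. It still determines a vector from its components
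in a gl(1$|$1) sector, where both sides can be computed.

Let $s_0$ pick the first component in $U$, and put $s_k=s_0K^k$ for
$k\in\mathbb Z$. By (\ref{comp}), for $0\le k\le n-1$,
\begin{equation}\label{sk}
s_k(e_{k+1})=1,\qquad s_k(e_a)=0\quad(a>k+1).
\end{equation}
So any $n$ consecutive $s_k$ form a basis of $U^*$, and $s_0,\dots,s_{n-2}$
span the annihilator of $e_n$. We also regard the $s_k$ as covectors on
$\mathbb C^{1|n}$ that vanish on $|0\rangle$. By $K^{(m)}$ we denote the
action of $K$, or of $\diag(1,K)$, on the $m$th factor.

\subsection*{Exchange families}

Let $\mathsf P_{lm}=\sum_{i,j}(-1)^{p(j)}e^{(l)}_{ij}e^{(m)}_{ji}$ be the
graded transposition and $R_{lm}(\la)=(\la+\mathsf P_{lm})/(\la+1)$. Let
the $\theta_m$ be non-resonant. An \emph{exchange family} assigns a vector
$\Psi_\sigma\in\CH$ to each ordering $\sigma$ of the sites, in such a way
that
\begin{equation}\label{exch}
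\Psi_{\sigma'}=R_{lm}(\theta_m-\theta_l)\Psi_\sigma
\end{equation}
whenever $\sigma'$ arises from $\sigma$ by replacing an adjacent pair
$(l,m)$ by $(m,l)$. By the Yang-Baxter equation and unitarity, every vector
$\Psi=\Psi_{(1,\dots,L)}$ extends to a unique family. We use the same
notion in $U^{\otimes N}$, with $r$ and $\la_j$ in place of $R$ and
$\theta_m$. The ordering obtained from $\sigma$ by moving its first entry
to the end is denoted $\sigma^+$.

Let $\omega$ be a word whose letters are local covectors of definite
parity. Let $\Psi_\sigma(\omega)$ be the number obtained by applying the
$i$th letter to the site in the $i$th place of $\sigma$. Call $\omega$
\emph{null} if $\Psi_\sigma(\omega)=0$ for all $\sigma$.

\begin{lemma}\label{null}
Every rearrangement of a null word is null.
\end{lemma}

\begin{proof}
Let $\omega'$ and $\sigma'$ arise from $\omega$ and $\sigma$ by
interchanging the same two adjacent places. With $z=\theta_m-\theta_l\ne0$,
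equation (\ref{exch}) gives
$(z+1)\Psi_{\sigma'}(\omega)=z\Psi_\sigma(\omega')\pm\Psi_\sigma(\omega)$.
\end{proof}

\subsection*{The admissible vector}

We prove theorem \ref{th2}(a) for arbitrary numbers $\alpha_j$. Let
$(F_\sigma)$ be the exchange family of $F$. If $\sigma$ is the natural
ordering with $j$ moved to the front, then $S_jF=F_\sigma$, and
(\ref{tauj}) gives $S_j\tau_jF=K^{(j)}F_{\sigma^+}$. Reordering the other
factors commutes with $s^{(j)}_k$. Hence admissibility is equivalent to
\begin{equation}\label{cycF}
s^{(j)}_{k+1}F_{\sigma^+}=\alpha_j\,s^{(j)}_kF_\sigma,\qquad0\le k\le n-2,
\end{equation}
for every $\sigma$, where $j$ is the first entry of $\sigma$.

Suppose $F^{1\dots1}=0$. Then the word $s_0\dots s_0$ is null. By lemma
\ref{null} and (\ref{cycF}), a null word stays null when any letter $s_k$
with $0\le k\le n-2$ is raised to $s_{k+1}$. So all words in
$s_0,\dots,s_{n-1}$ are null, and $F=0$. This proves uniqueness. Using
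(\ref{cycF}) to carry every factor $n-1$ times around, we also obtain
\begin{equation}\label{top}
s_{n-1}^{\otimes N}F=F^{1\dots1}\prod_j\alpha_j^{n-1}.
\end{equation}

For existence we use the covectors of Maillet and Niccoli \cite{MN},
\[
\langle h|=s_0^{\otimes N}\tau_1^{h_1}\cdots\tau_N^{h_N},\qquad
0\le h_j\le n-1,
\]
with an argument modelled on \cite{RV}. Let $\mathcal A_j$ be the space of
covectors $\langle\phi|S_j$, where $\langle\phi|$ vanishes on all tensors
with $j$th factor $e_n$. Its dimension is $(n-1)n^{N-1}$. Admissibility
says that $\mathcal A_j$ annihilates $(\tau_j-\alpha_j)F$. By (\ref{tauj}),
$\Tt_{an}(\la_j)=S_j^{-1}E^{(j)}_{na}S_j\tau_j$, and $\tau_j$ is
invertible. So $\mathcal A_j$ is the common left kernel of the operators
$\Tt_{an}(\la_j)$, $a=1,\dots,n$. The relation
\[
(\la-\mu)[\Tt_{an}(\la),\Tt_{bb}(\mu)]
=\Tt_{bn}(\la)\Tt_{ab}(\mu)-\Tt_{bn}(\mu)\Tt_{ab}(\la)
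\]
at $\la=\la_j$, $\mu=\la_k$ now shows that
\begin{equation}\label{stable}
(\mathcal A_j\cap\mathcal A_k)\,\tau_k\subset\mathcal A_j,\qquad k\ne j .
\end{equation}

We claim that $\langle h|\in\mathcal A_j$ whenever $h_j\le n-2$, and use
induction over $\sum_kh_k$. If $h_k>0$ for some $k\ne j$, the covector with
$h_k$ lowered by one lies in $\mathcal A_j\cap\mathcal A_k$, and
(\ref{stable}) applies. Otherwise
$\langle h|=s_0^{\otimes N}\tau_j^{h_j}$. The operator $\tau_j$ is built
from transpositions and one factor $K$. Hence $\langle h|S_j^{-1}$ is a
combination of products of $s_0,\dots,s_{h_j}$, all of which annihilate
$e_n$. This proves the claim.

When all differences $\la_j-\la_k$ tend to infinity, $\tau_j\to K^{(j)}$
and $\langle h|\to s_{h_1}\otimes\dots\otimes s_{h_N}$. So the $\langle h|$
form a basis for generic $\la_j$. By counting, those with $h_j\le n-2$ then
span $\mathcal A_j$. The vector defined by
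$\langle h|F=\prod_j\alpha_j^{h_j}$ is therefore admissible and non-zero.
The existence of a non-zero solution of the linear system (\ref{adm}) is a
closed condition, so it persists for all non-resonant $\la_j$. This proves
(a). As the unique solution of a linear system, the normalized $F$ depends
continuously on the $\alpha_j$.

\subsection*{Properties of the creation operator}

Multiplying out, one finds the matrix identity
\begin{equation}\label{pipi}
\Pi_l\Pi_m=\Pi_m\mathsf P_{lm}=\mathsf P_{lm}\Pi_l,\qquad l\ne m.
\end{equation}
Hence $[\Pi_l,\Pi_m]=(\Pi_m-\Pi_l)\mathsf P_{lm}$. Entries on different
sites super-commute, so this commutator involves only the superbrackets of
the auxiliary matrix units. The $x_i\partial_j$ have the same
superbrackets. Thus
$[\hat\Pi_l,\hat\Pi_m]=(\hat\Pi_m-\hat\Pi_l)\mathsf P_{lm}$, which gives
\begin{equation}\label{rll}
\LL_l\LL_m\,R_{lm}(\theta_l-\theta_m)=R_{lm}(\theta_l-\theta_m)\,\LL_m\LL_l .
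\end{equation}
Let $X_\sigma$ and $\BB_\sigma$ be built with the $L$-operators in the
order $\sigma$. Since $R_{lm}\Omega=\Omega$, equation (\ref{rll}) shows
that
\begin{equation}\label{fam}
\Psi_\sigma=X_\sigma(\la_1)\cdots X_\sigma(\la_N)\Omega,\qquad
\Phi_\sigma=\BB_\sigma F
\end{equation}
are exchange families.

We need two more elementary facts. The operator $\hat KK^{(m)}$ commutes
with $\LL_m$. Moreover $\Res x_i\partial_j=(-1)^{p(i)}\delta_{ij}\Res$,
because $\Res\partial_a=0$ for $a\ge1$. Therefore
\begin{equation}\label{resl}
\Res\LL_m=f(\la-\theta_m)\Res .
\end{equation}

\begin{lemma}\label{cyc}
Let $\pi=1-e^{(1)}_{nn}$ and
$X^+=(K^{(1)})^{-1}X_{(2,\dots,L,1)}K^{(1)}$. Then
\[
\pi X(\la)=\pi X(\la)\pi=f(\la-\theta_1)\,\pi X^+(\la).
\]
\end{lemma}

\begin{proof}
Write $x=x_n$ and $\TT'=\LL_2\cdots\LL_L\hat K$, which commutes with $\pi$.
Since $\hat KK^{(1)}$ commutes with $\LL_1$,
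\[
X=\Res\,(x^{-1}\LL_1\TT')^nx,\qquad
X^+=\Res\,x^{-1}\TT'(\LL_1x^{-1}\TT')^{n-1}\LL_1x .
\]
Let $\bar\LL$ be $\LL_1$ without the terms $x_i\partial_j$ in which $i=n$
or $j=n$. It commutes with $\pi$. Because $\pi e^{(1)}_{ni}=0$, we have
$\pi\LL_1=\bar\LL\pi+xQ$, where $Q$ is a combination of
$\partial_0,\dots,\partial_{n-1}$ with coefficients acting on site 1. In
particular $\pi\LL_1$ commutes with $x$, and for any $G$
\[
\pi x^{-1}\LL_1\TT'G=\pi\LL_1x^{-1}\TT'G=x^{-1}\bar\LL\,\TT'\pi G+Q\TT'G .
\]

The last term never contributes to the residue. Indeed, it is polynomial in
$x_n$, since $\hat K$ has just been applied. Each later factor $\hat K$
turns a function polynomial in $x_a$ into one polynomial in $x_{a-1}$. The
remaining factors create no negative powers of $x_1,\dots,x_{n-1}$. There
are at most $n-1$ later factors $\hat K$. So the final function is
polynomial in some $x_a$ with $a\ge1$, and $\Res$ annihilates it.

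We now move $\pi$ from left to right. At the right end of $X^+$ we use
$\pi\LL_1(x\otimes\psi)=x\otimes\pi\psi$. The result is
\begin{align*}
\pi X&=\Res\,\bar\LL\,x^{-1}\TT'(x^{-1}\bar\LL\,\TT')^{n-1}x\,\pi,\\
\pi X^+&=\Res\,x^{-1}\TT'(x^{-1}\bar\LL\,\TT')^{n-1}x\,\pi .
\end{align*}
Here $\pi$ commutes with all factors. As in (\ref{resl}),
$\Res\bar\LL\pi=f(\la-\theta_1)\Res\pi$.
\end{proof}

Let $\mathcal S$ be the span of the product covectors on $\CH$ whose
factors are $\langle0|$ or $s_{n-2}$. This is the gl(1$|$1) sector
mentioned above.

\begin{lemma}\label{red}
For $\langle\chi|\in\mathcal S$ and $v\in U$,
\begin{align}
\langle\chi|B(\la)v&=s_{n-1}(v)\,\langle\chi|T_{0n}(\la)\in\mathcal S,
\label{red1}\\
\langle\chi|X(\la)&=a_0(\la)^{n-1}\langle\chi|T_{0n}(\la).\label{red2}
\end{align}
\end{lemma}

\begin{proof}
Up to signs, $\Pi_m$ interchanges the auxiliary space with site $m$. So
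$\CL_1\cdots\CL_L$ maps $\langle0|\otimes\langle\chi|$ to a combination of
products of $\langle0|$ and $s_{n-2}$. The auxiliary factor is then
evaluated on $Kv$, which gives $0$ or $s_{n-1}(v)$. As $s_{n-1}(e_n)=1$,
this proves (\ref{red1}).

Let $\mathbb M=\LL_1\cdots\LL_L$, $\KK=K^{(1)}\cdots K^{(L)}$ and
$\mathbb M_k=\KK^{-k}\mathbb M\KK^k$. Then
$\hat K\mathbb M_k=\mathbb M_{k+1}\hat K$. Moving all $\hat K$ in
(\ref{xn}) to the right gives
\[
X=\Res\,x_n^{-1}\mathbb M_0\;x_{n-1}^{-1}\mathbb M_1\cdots
x_1^{-1}\mathbb M_{n-1}\,\hat K^nx_n .
\]
We remove $\mathbb M_0,\dots,\mathbb M_{n-2}$ in turn. At step $k$ the
covector $\langle\chi|\KK^{-k}$ has factors $\langle0|$ and $s_{n-2-k}$. By
(\ref{sk}) these vanish on $|a\rangle$ for $a\ge n-k$. Hence
$\langle\chi|\KK^{-k}\LL_m$ contains none of
$\partial_{n-k},\dots,\partial_n$, and $\LL_m$ can be moved to the left of
the prefactor $(x_{n-k}\cdots x_n)^{-1}$. By (\ref{resl}) it is then
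replaced by $f(\la-\theta_m)$. Doing this for $m=1,\dots,L$ replaces
$\mathbb M_k$ by $a_0(\la)$.

What remains is the coefficient of $x_0$ in the linear function
$\mathbb M_{n-1}\hat K^nx_n=\hat K^{n-1}\TT(\la)x_n$. It equals
$T_{0n}(\la)$.
\end{proof}

\subsection*{Comparison of the two vectors}

\begin{proof}[Proof of theorem \ref{th2}(b)]
Both sides of (\ref{main2}) are continuous in the $\theta_m$. We may
therefore assume that these are non-resonant and that $q(\theta_m)\ne0$.
Consider the families (\ref{fam}), and let $\sigma=(1,\dots,L)$. Since
$K^{(1)}\Omega=\Omega$, lemma \ref{cyc} gives
\begin{equation}\label{cycP}
\pi\Psi_\sigma=q(\theta_1)\,\pi\,(K^{(1)})^{-1}\Psi_{\sigma^+}.
\end{equation}

We show that $\Phi_\sigma$ satisfies the same relation. Let
\[
\mathbf R=R_{12}(\theta_1-\theta_2)\cdots R_{1L}(\theta_1-\theta_L),
\]
so that $\Phi_\sigma=\mathbf R\Phi_{\sigma^+}$. The residue of $a_0(\la)$
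at $\theta_1$ is $\rho=\prod_{m>1}f(\theta_1-\theta_m)\ne0$. By
(\ref{pipi}) the residue of $T(\la)$ is $\rho\,\mathbf R\,\Pi_1\diag(1,K)$.
Hence $t(\la)$ has residue $\rho\,\mathbf RK^{(1)}$, and $T_{0n}(\la)$ has
residue $\rho\,\mathbf RK^{(1)}e^{(1)}_{n0}$. The operator $\tau(\la)$ is
regular at $\theta_1$. As $F$ is admissible, the residue of (\ref{tb}) is
\[
\mathbf RK^{(1)}\Phi_\sigma
=q(\theta_1)\Phi_\sigma+\mathbf RK^{(1)}e^{(1)}_{n0}\psi
\]
for some $\psi\in\CH$. Applying $\pi(\mathbf RK^{(1)})^{-1}$ removes the
last term and gives (\ref{cycP}) for $\Phi$. The vector $F$ does not depend
on the order of the sites. So both relations hold for every $\sigma$, with
its first entry in place of site 1.

Now consider the exchange family $\Psi_\sigma-\Phi_\sigma$. By lemma
\ref{red} and (\ref{top}), for $\langle\chi|\in\mathcal S$,
\[
\langle\chi|\Psi_\sigma
=\prod_j\alpha_j^{n-1}\,\langle\chi|T_{0n}(\la_1)\cdots T_{0n}(\la_N)\Omega
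=\langle\chi|\Phi_\sigma ,
\]
where $T$ is built in the order $\sigma$. So all words in $\langle0|$ and
$s_{n-2}$ are null. For $0\le k\le n-2$ we have $s_k\pi=s_k$. By
(\ref{cycP}), $q(\theta_m)\ne0$ and lemma \ref{null}, a null word stays
null when such a letter $s_k$ is lowered to $s_{k-1}$. Hence all words in
$\langle0|,s_{-1},\dots,s_{n-2}$ are null. These letters form a basis of
the local covectors, and so $\Psi_\sigma=\Phi_\sigma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th2}(c)]
We use the asymptotic method of Tarasov and Varchenko \cite{TV} and let all
differences $\theta_l-\theta_m$ be large. Choose sites $m_1<\dots<m_N$, and
for each of them an eigenvector $v_j$ of $K$ with eigenvalue $\kappa_j$.
Put $\la_j=\theta_{m_j}+z_j$. In the limit the commuting operators $\tau_j$
tend to the $K^{(j)}$, whose joint spectrum is simple. So they have a joint
eigenvector $F$ near $v_1\otimes\dots\otimes v_N$, analytic in the $z_j$
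and in the inverse differences of the $\theta_m$. By simplicity it is an
eigenvector of $\tau(\la)$.

The on-shell conditions tend to $f(z_j)=\kappa_j$. These equations have the
simple roots $z_j=1/(\kappa_j-1)$, so the implicit function theorem gives
an on-shell $F$. The vector $\BB F$ tends to a non-zero multiple of the
product state with $v_j$ on site $m_j$ and $|0\rangle$ elsewhere. The
$(n+1)^L$ choices therefore give a basis. The set of $\theta$ for which a
basis of on-shell vectors exists is constructible and has non-empty
interior, so it contains a non-empty Zariski open set. Part (b) completes
the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{th2}(d)]
Both claims are rational identities in $\theta$ and $K$. By (c) we may
assume that the products (\ref{main2}) span $\CH$. Those with generic
arguments then span it as well.

By (\ref{cycF}), the normalized admissible vector for the order
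$\la_2,\la_1,\la_3,\dots$ is $r_{12}(\la_2-\la_1)F$. Equations (\ref{bb})
and (\ref{main2}) show that (\ref{xx}), with $\la=\la_1$ and $\mu=\la_2$,
holds on $X(\la_3)\cdots X(\la_N)\Omega$. Hence it holds on $\CH$.

For $n=2$ we have $T_{12}(\infty)=K_{12}=1$, so theorem \ref{th1}(a)
applies for generic arguments. The operators (\ref{x2}) and (\ref{xn}) thus
give the same products (\ref{main2}) for all $N$. They agree on a spanning
set and are therefore equal.
\end{proof}

\end{document}
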